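\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ddbar}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ug}{\underline{\mathfrak g}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$G$-invariant Bergman kernel asymptotics]
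{An elementary proof of the $G$-invariant Bergman kernel asymptotics on complex manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ act holomorphically on a complex manifold with boundary. Hsiao, Huang, Li and Shao proved that the $G$-invariant Bergman kernel has a full asymptotic expansion if the action is free and the Levi form is definite on the zero set of the boundary moment map. We give a short proof which uses no microlocal analysis and no known expansion of a Bergman or Szeg\H{o} kernel. The singularity is computed on a local holomorphic quotient, by Stokes' theorem and integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

The Bergman kernel of a strongly pseudoconvex domain is singular exactly on the boundary diagonal. Its singularity was described by Fefferman~\cite{Fe} and by Boutet de Monvel and Sj\"ostrand~\cite{BS}. No such description is available for a general domain. Hsiao, Huang, Li and Shao~\cite{HHLS} discovered that symmetry restores it: the kernel of the projection onto the \emph{invariant} holomorphic functions has a full expansion under a hypothesis on the Levi form near the zero set of the moment map only. The purpose of this work is to prove their theorem by elementary means.

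We first fix the setting; further notation is in Section~\ref{s-prel}. Let $M'$ be a complex manifold of dimension $n\geq3$ with complex structure $J$, and let $M=\{\rho<0\}\Subset M'$ have smooth boundary $X$. A compact Lie group $G$ of dimension $d$, with Lie algebra $\mathfrak g$, acts holomorphically on $M'$ and preserves the defining function $\rho$. Fix a $G$-invariant Hermitian metric $\langle\,\cdot\,|\,\cdot\,\rangle$ with Riemannian volume $dv$, and normalize $\rho$ by $\abs{d\rho}=1$ on $X$. We use the same letter for $\xi\in\mathfrak g$ and for the vector field it induces, and we write $\ug_x$ for the tangent space of the orbit through $x$. Put
\[
\omega_0=d\rho\circ J,\qquad \langle\mu,\xi\rangle=\omega_0(\xi),\qquad \cL_x=\pr\ddbar\rho|_{T^{1,0}_xX}.
\]
Thus $\mu:M'\to\mathfrak g^*$ is the moment map and $\cL_x$ is the Levi form.

\begin{ass}\label{a-main}
The set $\mu^{-1}(0)\cap X$ is a non-empty regular level set of $\mu|_X$. On this set $G$ acts freely and the Levi form is positive or negative definite.
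\end{ass}

Write $\mu^{-1}(0)\cap X=\widehat X\cup\widetilde X$, where the Levi form is positive on $\widehat X$ and negative on $\widetilde X$. Both parts are compact and $G$-invariant. Set
\[
\Sigma=\{(x,gx);\,x\in\widehat X,\ g\in G\},\qquad H_x=T_x\widehat X\cap JT_x\widehat X\quad(x\in\widehat X).
\]
For $x\in\widehat X$, let $V_{\rm eff}(x)$ be the volume of the orbit of $x$, and define $R_x:\ug_x\to\ug_x$ by $\langle R_xu\,|\,v\rangle=d\omega_0(Ju,v)$. The determinant $\det\cL_x$ is taken with respect to the metric. Let $B_G$ be the orthogonal projection of $L^2(M)$ onto the subspace of $G$-invariant holomorphic functions, and let $B_G(z,w)$ be its kernel. The following is \cite[Theorem 1.2]{HHLS}, stated globally.

\begin{theorem}\label{t-main}
Under Assumption~\ref{a-main}, there are $\Psi\in C^\infty(\ol M\times\ol M)$ and a symbol $b\sim\sum_{j\geq0}t^{n-\frac d2-j}b_j(z,w)$ in $S^{n-\frac d2}_{1,0}(\ol M\times\ol M\times\mathbb R_+)$, with $b_j\in C^\infty(\ol M\times\ol M)$, such that
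\begin{gather}
B_G(z,w)\equiv\int_0^{\infty}e^{it\Psi(z,w)}b(z,w,t)\,dt\mod C^\infty(\ol M\times\ol M),\label{e-exp}\\
\Psi=0\ \text{on }\Sigma,\qquad \im\Psi>0\ \text{outside }\Sigma,\label{e-pos}
\end{gather}
and, for every $x\in\widehat X$,
\begin{gather}
d_z\Psi(x,x)=-\omega_0(x)-id\rho(x),\qquad d_w\Psi(x,x)=\omega_0(x)-id\rho(x),\label{e-dpsi}\\
b_0(x,x)=2^d\,\pi^{-n+\frac d2}\,V_{\rm eff}(x)^{-1}\abs{\det R_x}^{-\frac12}\abs{\det\cL_x}.\label{e-b0}
\end{gather}
In particular, $\tau B_G$ and $B_G\tau$ have kernels in $C^\infty(\ol M\times\ol M)$ if the support of $\tau\in C^\infty(\ol M)$ misses $\widehat X$, and $B_G$ is smooth on $(U\times U)\cap(\ol M\times\ol M)$ if $U$ is open and the Levi form is negative on $U\cap X$.

Moreover, put $\Phi=\Psi|_{X\times X}$ and let $p\in\widehat X$.
\begin{enumerate}
\item[(i)] Near $(p,p)$, $\Phi$ is the phase of the invariant Szeg\H{o} kernel in \cite[Theorem 1.5]{HH}, up to the usual ambiguity of a smooth factor equal to $1$ on $\Sigma$.
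\item[(ii)] Let $z=(x,\rho)$ be coordinates centered at $p$ such that, at $p$,
\begin{equation}\label{e-adapt}
\omega_0(\pr_\rho)=0,\qquad d\omega_0(\pr_\rho,v)=0\quad\text{for }v\in H_p.
\end{equation}
Write $w=(y,\rho(w))$. There is a smooth $f=O(\abs z)$ such that
\begin{equation}\label{e-taylor}
\Psi(z,w)=\Phi(x,y)-i\rho(z)(1+f(z))-i\rho(w)(1+\ol{f(w)})+O(\abs{(z,w)}^3).
\end{equation}
\end{enumerate}
\end{theorem}

Restricting to a coordinate patch gives the statement in \cite{HHLS}, with two necessary corrections. First, \eqref{e-pos} is printed there with the diagonal of $\widehat X$ in place of $\Sigma$. This must be read modulo $G$, because $B_G(z,gw)=B_G(z,w)$. Second, \eqref{e-adapt} is not mentioned there. Any coordinates on $X$ can be extended so that it holds, and Remark~\ref{r-nec} shows that no phase satisfies \eqref{e-taylor} when it fails.

The proof in \cite{HHLS} starts from Sobolev estimates of all orders for the invariant $\ddbar$-Neumann problem and passes to $X$ by the Poisson operator. It then combines the microlocal constructions of \cite{Hs} and \cite{HM} with the theory of the invariant Szeg\H{o} kernel in \cite{HH,HMM}, which rests on complex stationary phase. None of these is needed here. Our argument has three steps.
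\begin{enumerate}
\item Near $\widehat X$, invariant holomorphic functions descend to one side $\{r<0\}$ of a strongly pseudoconvex hypersurface in a complex manifold of dimension $n-d$. By the Morse lemma, $dv$ descends to $(-r)^{d/2}$ times a smooth density (Section~\ref{s-red}).
\item For such a weight, Stokes' theorem gives an explicit local reproducing kernel. One integration by parts, repeated, makes it antiholomorphic in $w$ up to a smooth error (Section~\ref{s-local}).
\item The resulting kernel differs from $B_G$ by a smooth one (Section~\ref{s-asym}). The only estimate needed is that $\ddbar$ has closed range on invariant $L^2$ functions (Section~\ref{s-neumann}).
\end{enumerate}
This proves \eqref{e-exp}--\eqref{e-b0}. Section~\ref{s-phase} serves only to obtain the supplements (i) and (ii). Apart from textbook results, we quote only the classical $L^2$ facts (N1)--(N4) of Section~\ref{s-neumann}, which involve no group. We do not use \cite{Fe} or \cite{BS}; their expansion of the Bergman kernel is the case $G=\{1\}$. The applications to geometric quantization given in \cite{HHLS} are not discussed.

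Each step has predecessors. The description of a symplectic quotient as a holomorphic quotient, with the potential extremal along complex orbits on the zero level, is due to Guillemin and Sternberg~\cite{GS}; compare Kiselman's minimum principle~\cite{Ki}. Hall and Kirwin~\cite{HK} compared norms by integrating over complex orbits, and local complex quotients away from the zero level are used in \cite{HHMM}. The formula in step (2) is that of Berndtsson and Andersson~\cite{BA}, which we derive with the formalism of \cite{An}. Correcting the amplitude by exact terms is the method of Berman, Berndtsson and Sj\"ostrand~\cite{BBS} for powers of a line bundle; we adapt it to a boundary. For strongly pseudoconvex domains in $\mathbb C^m$, the weighted expansion was obtained by Engli\v s~\cite[Theorem A]{En} from \cite{BS} and the Toeplitz calculus. Comparing the projection with an explicit reproducing operator goes back to Kerzman and Stein~\cite{KS} and Ligocka~\cite{Li}. The observation that invariance replaces pseudoconvexity where $\mu\neq0$ comes from \cite{HMM} and \cite[Section 3]{HHLS}.

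The method gives the phase explicitly. Take the example $M=\{\abs{z_1}^4+\abs{z_2}^2+\abs{z_3}^2<1\}$ of \cite{HHLS}, where $S^1$ acts with weights $(-1,1,1)$. The quotient map is $(z_1z_2,z_1z_3)$ and the image of $M$ is a ball. Theorem~\ref{t-closed} below gives, with $a$ smooth on $\ol M\times\ol M$,
\[
B_G(z,w)\equiv a(z,w)\Bigl(\tfrac{2}{3\sqrt3}-z_1\ol w_1(z_2\ol w_2+z_3\ol w_3)\Bigr)^{-7/2}.
\]

\section{Preliminaries}\label{s-prel}

\subsection{Some standard notations}
Throughout,
\[
m=n-d,\qquad \alpha=\tfrac d2,\qquad s=m+1+\alpha=n+1-\tfrac d2 .
\]
We write $d\lambda$ for Lebesgue measure on $\mathbb C^m$, $\norm\cdot$ and $\norm\cdot_X$ for the $L^2$ norms on $M$ and $X$, and $\norm\cdot_k$ for the norm of the Sobolev space $W^k(M)$. A tangent vector $u$ acting on the first or the second variable of a kernel is written $u^z$ or $u^w$. A function is \emph{flat} on a set if it vanishes there to infinite order. Borel's lemma says that every formal Taylor series along a closed submanifold, with smooth coefficients, is the Taylor series of a smooth function.

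A smooth function $b(y,t)$ lies in $S^k_{1,0}$ if $\pr_y^\gamma\pr_t^jb=O(t^{k-j})$ for all $\gamma,j$, locally uniformly in $y$. Our symbols vanish for small $t$. Fix $\theta\in C^\infty(\mathbb R)$ with $\theta(t)=0$ for $t\leq\frac12$ and $\theta(t)=1$ for $t\geq1$.

\subsection{Singular kernels}
For $\sigma\in\mathbb R$ and $\re\tau>0$ put $P_\sigma(\tau)=\int_1^\infty e^{-t\tau}t^{\sigma-1}dt$. Then $P_\sigma$ is $C^k$ on $\{\re\tau\geq0\}$ if $\sigma<-k$, and
\begin{equation}\label{e-P}
P_{\sigma-1}'=-P_\sigma,\qquad \tau P_\sigma=(\sigma-1)P_{\sigma-1}+e^{-\tau}.
\end{equation}
Modulo entire functions,
\begin{equation}\label{e-Pclosed}
P_{-j}\equiv\frac{(-1)^{j+1}}{j!}\tau^j\log\tau\quad(j=0,1,\ldots),\qquad P_\sigma\equiv\Gamma(\sigma)\tau^{-\sigma}\quad\text{for all other }\sigma .
\end{equation}
Let $\psi$ be a smooth function on a manifold, possibly with corners, such that $\re\psi\geq0$ and $\psi^{-1}(0)$ is nowhere dense. For $\sigma>0$, let $\cK^\sigma(\psi)$ be the space of functions
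\begin{equation}\label{e-class}
a\,\psi^{-\sigma}+a'\log\psi+a'',\qquad a,a',a''\ \text{smooth},\quad a'=0\ \text{if }\sigma\notin\mathbb Z .
\end{equation}
We call the restriction of $a/\Gamma(\sigma)$ to $\psi^{-1}(0)$ the \emph{leading coefficient}.

\begin{lemma}\label{l-class}
{\rm(a)} Given smooth functions $b_0,b_1,\ldots$, there is $K\in\cK^\sigma(\psi)$ with leading coefficient $b_0$ such that, for every $k$, $K-\sum_{j<\ell}b_jP_{\sigma-j}(\psi)$ is $C^k$ when $\ell$ is large.

{\rm(b)} Modulo smooth functions, $\cK^\sigma(\psi)$ consists of the integrals $\int_0^\infty e^{-t\psi}b\,dt$ with $b\sim\sum_j b_jt^{\sigma-1-j}$ in $S^{\sigma-1}_{1,0}$. The leading coefficient is $b_0$.

{\rm(c)} Let $e$ be smooth, nowhere zero and positive on $\psi^{-1}(0)$, with $\re(e\psi)\geq0$. Then $\cK^\sigma(e\psi)=\cK^\sigma(\psi)$, and passing from $\psi$ to $e\psi$ multiplies the leading coefficient by $e^\sigma$.
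\end{lemma}

\begin{proof}
For (a), insert \eqref{e-Pclosed} and sum the resulting power series in $\tau$ by Borel's lemma. An integral as in (b) has the approximation property in (a), so it differs from $K$ by a smooth function. Conversely, \eqref{e-class} is obtained from $b=\theta(t)(at^{\sigma-1}/\Gamma(\sigma)-a't^{-1})$. For (c), note that $\log(e\psi)=\log e+\log\psi$ near $\psi^{-1}(0)$.
\end{proof}

\subsection{The reduction near $\widehat X$}\label{s-red}
We have $\omega_0=i(\pr\rho-\ddbar\rho)$ and $d\omega_0=-2i\pr\ddbar\rho$. The definition of $\mu$ and Cartan's formula give
\begin{equation}\label{e-mu}
(J\xi)\rho=\langle\mu,\xi\rangle,\qquad d\langle\mu,\xi\rangle(v)=d\omega_0(v,\xi).
\end{equation}
Put $\cF=\ug+J\ug$ and let $x\in\widehat X$. By \eqref{e-mu}, $\cF_x$ lies in the complex tangent space $T_xX\cap JT_xX$, and $H_x$ is its Levi-orthogonal complement there. Since $\mu$ vanishes on the orbit of $x$, $d\omega_0$ vanishes on $\ug_x\times\ug_x$. Hence
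\begin{equation}\label{e-R}
d\langle\mu,\eta\rangle(J\xi)=\langle R_x\xi\,|\,\eta\rangle=4\cL_x(\xi^{1,0},\eta^{0,1}),\qquad\xi,\eta\in\mathfrak g .
\end{equation}
So $R_x$ is positive definite. It follows that, near $\widehat X$, $\cF$ has real rank $2d$ and $\mu^{-1}(0)$ is a submanifold whose tangent space is complementary to $J\ug$.

\begin{proposition}\label{p-red}
There are an invariant neighborhood $W$ of $\widehat X$, an $m$-dimensional complex manifold $N$, a $G$-invariant holomorphic submersion $\Pi:W\to N$ with $\ker d\Pi=\cF$, and a strictly plurisubharmonic function $r$ on $N$ with the following properties. Write $\Omega=\{r<0\}$, $S=\{r=0\}$ and $\ol\Omega=\Omega\cup S$.
\begin{enumerate}
\item[(a)] $\Pi$ maps $W\cap\ol M$ properly onto $\ol\Omega$. The preimage of $S$ in $W\cap\ol M$ is $\widehat X$, and $S=\widehat X/G$.
\item[(b)] Every invariant holomorphic function on $M$ equals $F\circ\Pi$ on $W\cap M$, with $F$ holomorphic on $\Omega$.
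\item[(c)] At $x\in\widehat X$ we have $d\rho=\Pi^*dr$, and $\Pi_*$ maps $H_x$ isomorphically onto the complex tangent space of $S$. Moreover $\pr\ddbar\rho(u,v)=\pr\ddbar r(\Pi_*u,\Pi_*v)$ for $u\in T_xM'$ and $v\in H_x$.
\item[(d)] In holomorphic coordinates near a point of $S$, the push-forward $\nu$ of $dv|_{W\cap M}$ has the form $d\nu=(-r)^\alpha h\,d\lambda$, with $h$ smooth and positive.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be a small invariant neighborhood of $\widehat X$ in $\mu^{-1}(0)$; then $G$ acts freely on $Z$. Give $\mathfrak g$ an $\operatorname{Ad}$-invariant norm, and let $\exp(J\eta)$ be the time-one flow of $J\eta$. For small $\varepsilon$, the map $(x,\eta)\mapsto\exp(J\eta)x$ is an equivariant embedding of $Z\times\{\abs\eta\leq\varepsilon\}$. Let $W$ be the image of $Z\times\{\abs\eta<\varepsilon\}$, and put
\[
N=Z/G,\qquad \Pi(\exp(J\eta)x)=Gx,\qquad r(Gx)=\rho(x).
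\]
The holomorphic vector fields $\xi^{1,0}$ form a Lie algebra, so $\cF$ defines a holomorphic foliation. The components of the fibers of $\Pi$ lie in leaves and have dimension $2d$. Thus $\ker d\Pi=\cF$. Complex transversals to $\cF$ give charts on $N$. These are compatible, because any two points of a fiber are related by local biholomorphisms that preserve $\Pi$, namely elements of $G$ and flows of the fields $J\eta$. So $\Pi$ is holomorphic.

By \eqref{e-mu} and \eqref{e-R}, the function $\eta\mapsto\rho(\exp(J\eta)x)$ is critical at $0$, with Hessian $R_x$ when $x\in\widehat X$. Shrink first $\varepsilon$ and then $Z$. This function is then strictly convex, has minimum $r(Gx)$, and is positive for $\abs\eta=\varepsilon$. This gives (a). It also gives (b), since an invariant holomorphic $f$ satisfies $(J\eta)f=i\eta f=0$.

The function $\rho-r\circ\Pi$ and its differential vanish on $Z$. Its Hessian at $x\in\widehat X$ therefore annihilates $T_xZ$, which contains $H_x=JH_x$. This proves (c), and shows that $S$ is strongly pseudoconvex.

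For (d), take a local section $x(\zeta)$ of $Z\to N$ and use the coordinates $(\zeta,g,\eta)\mapsto g\exp(J\eta)x(\zeta)$. Then $dv=j(\zeta,\eta)\,d\lambda\,dg\,d\eta$, where $dg$ is the Haar probability measure. The Morse lemma with parameters replaces $\eta$ by a variable $y\in\mathbb R^d$ in which $\rho=r(\zeta)+\abs y^2$. If $j_1$ is the new density, then
\[
\frac{d\nu}{d\lambda}=\int_{\abs y^2<-r}j_1(\zeta,y)\,dy=(-r)^\alpha\int_{\abs y<1}j_1(\zeta,\sqrt{-r}\,y)\,dy .
\]
The last integral is a smooth even function of $\sqrt{-r}$, with $\zeta$ as a parameter. By Whitney's theorem~\cite{Wh} it is a smooth function of $(\zeta,r)$. This proves (d), and for $\zeta\in S$ it gives
\begin{equation}\label{e-h}
h(\zeta)=j(\zeta,0)\operatorname{vol}\{\eta;\ \tfrac12\langle R_{x(\zeta)}\eta\,|\,\eta\rangle<1\}.
\end{equation}

Finally, replace $r$ by $r+Cr^2$ with $C$ large, and shrink $Z$. Then $r$ is strictly plurisubharmonic, while (a)--(d) and \eqref{e-h} still hold.
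\end{proof}

\section{The $G$-invariant $\ddbar$-problem}\label{s-neumann}

Let $\mathcal D$ be the space of $(0,1)$-forms in $\Dom\ddbar^*$ which are smooth on $\ol M$. Put $\cE(u)=\norm{\ddbar u}^2+\norm{\ddbar^*u}^2+\norm u^2$. Let $\nabla$ be the Chern connection and $\nabla''$ its $(0,1)$ part. The following facts hold for every smoothly bounded $M\Subset M'$; see \cite[\S\S1.1, 2.1, 3.1, 3.2]{Ho} and \cite[\S\S2.4, 3.2]{FK}.
\begin{enumerate}
\item[(N1)] $\mathcal D$ is dense in $\Dom\ddbar\cap\Dom\ddbar^*$ for the norm $\cE^{1/2}$.
\item[(N2)] $\norm{\nabla''u}^2+\norm u_{1/2}^2\leq C(\cE(u)+\norm u_X^2)$ for $u\in\mathcal D$.
\item[(N3)] If $\cL_p$ has $n-1$ positive or at least two negative eigenvalues, then $\norm u_X^2\leq C\cE(u)$ for all $u\in\mathcal D$ supported in a small neighborhood of $p$.
\item[(N4)] Let $T_1,T_2$ be closed, densely defined operators between Hilbert spaces, with $T_2T_1=0$. If $\Dom T_1^*\cap\Dom T_2$, with the graph norm, embeds compactly in the middle space, then $T_1$ and $T_1^*$ have closed range.
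\end{enumerate}

\begin{lemma}\label{l-range}
Every invariant $f\in L^2(M)$ has the form $f=B_Gf+\ddbar^*v$ with $v\in\Dom\ddbar^*$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal D$ be invariant, let $p\in X$, and let $\chi$ be a real cut-off function supported near $p$. We claim that
\begin{equation}\label{e-trace}
\norm{\chi u}_X^2\leq C\bigl(\cE(u)+\norm u\,\norm{\nabla''u}\bigr).
\end{equation}
If $\mu(p)=0$, this follows from (N3), as $n\geq3$. Otherwise choose $\xi\in\mathfrak g$ with $(J\xi)\rho>0$ near $p$. The divergence theorem for the field $\chi^2\abs u^2J\xi$ gives
\[
\norm{\chi u}_X^2\leq C\norm u\bigl(\norm u+\norm{\nabla_{J\xi}u}\bigr).
\]
The Lie derivative of $u$ along $\xi$ vanishes, so $\abs{\nabla_\xi u}\leq C\abs u$. Since $\xi+iJ\xi$ has type $(0,1)$, we get $\abs{\nabla_{J\xi}u}\leq C(\abs u+\abs{\nabla''u})$, and \eqref{e-trace} follows.

Sum \eqref{e-trace} over a finite cover of $X$, insert the result in (N2), and absorb $\norm{\nabla''u}$. This gives $\norm u_{1/2}^2\leq C\cE(u)$. Averaging over $G$ commutes with $\ddbar$ and $\ddbar^*$, so by (N1) the estimate holds for all invariant $u\in\Dom\ddbar\cap\Dom\ddbar^*$. By Rellich's lemma, (N4) applies to the $\ddbar$-complex of invariant forms. Hence $f-B_Gf$, which is orthogonal to the kernel of $\ddbar$ in this complex, lies in the range of $\ddbar^*$.
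\end{proof}

\begin{lemma}\label{l-ext}
Every invariant holomorphic function $f$ on $M$ is smooth on $\ol M\setminus\widehat X$.
\end{lemma}

\begin{proof}
At a point of $\widetilde X$ the Levi form has a negative eigenvalue, so $f$ extends holomorphically across it by the Hartogs--Levi theorem. If $p\in X$ and $\mu(p)\neq0$, choose $\xi$ with $(J\xi)\rho<0$ near $p$. For a small $t>0$, the map $\exp(tJ\xi)$ sends a neighborhood of $p$ in $\ol M$ into $M$, and $f=f\circ\exp(tJ\xi)$ near $p$.
\end{proof}

\section{Reproducing kernels on the reduced space}\label{s-local}

In this section $z$ and $w$ are points of $N$. Near $\diag S$ there is a smooth function $\phi(z,w)$ such that $\phi(z,z)=-r(z)$, $\phi(w,z)=\ol{\phi(z,w)}$, and $\ddbar_z\phi$, $\pr_w\phi$ are flat on the diagonal. Indeed, in a chart these conditions determine the Taylor series
\begin{equation}\label{e-series}
\phi(z,w)\sim-\sum_\gamma\pr_{\ol z}^\gamma r(z)\,(\ol w-\ol z)^\gamma/\gamma!\,;
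\end{equation}
one applies Borel's lemma, patches and symmetrizes. Taylor's formula gives
\[
2\re\phi=-r(z)-r(w)+\sum r_{j\ol k}(z)(w_j-z_j)(\ol w_k-\ol z_k)+O(\abs{z-w}^3).
\]
Hence, on $\ol\Omega\times\ol\Omega$ near $\diag S$,
\begin{equation}\label{e-lower}
\re\phi\geq c\bigl(\abs{r(z)}+\abs{r(w)}+\abs{z-w}^2\bigr),\qquad c>0.
\end{equation}
We glue $\phi$ to the constant $1$ by a symmetric cut-off function. Then $\phi$ is defined on $N\times N$ and equals $1$ outside a compact set, and $\re\phi>0$ on $(\ol\Omega\times\ol\Omega)\setminus\diag S$.

\begin{lemma}\label{l-div}
Let $V\subset\mathbb C^m$ be open. Every $a\in C^\infty(V\times V)$ can be written as $a=b+\sum_k(w_k-z_k)c_k$, with $b,c_k$ smooth and $\pr_wb$ flat on the diagonal. If $\pr^\gamma_{\ol w}a$ vanishes on the diagonal for all $\gamma$, one can take $b=0$.
\end{lemma}

\begin{proof}
Expand $a$ in powers of $w-z$ and $\ol w-\ol z$, with coefficients depending on $z$. The terms free of $w-z$ form the series of $b$, and every other term contains some $w_k-z_k$. Borel's lemma gives the identity up to a flat function $a_\infty$. To remove it, add $(\ol w_k-\ol z_k)a_\infty/\abs{w-z}^2$ to $c_k$.
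\end{proof}

\begin{proposition}\label{p-local}
There is $K\in\cK^s(\phi)$ on $\ol\Omega\times\ol\Omega$, with compactly supported coefficients, such that:
\begin{enumerate}
\item[(a)] $\pr_wK$ is smooth on $\ol\Omega\times\ol\Omega$;
\item[(b)] for holomorphic $f\in L^1(\Omega,\nu)$, the function $f-\int_\Omega K(\cdot,w)f(w)\,d\nu(w)$ is smooth on $\ol\Omega$;
\item[(c)] in coordinates, the leading coefficient of $K$ is
\[
\frac{\cJ}{\pi^m\Gamma(\alpha+1)h},\qquad\text{where }\ \cJ=-\det\begin{pmatrix}r&r_{\ol j}\\ r_k&r_{k\ol j}\end{pmatrix}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $p\in S$, a small chart $V$ around $p$ in which $r_{\ol m}\neq0$, a neighborhood $V'\Subset V$ of $p$, and $\chi\in C_c^\infty(V)$ equal to $1$ near $\ol{V'}$. In Steps 1 and 2, $z\in V'\cap\Omega$ is a parameter, all operators act on $w$, and $r,h,\chi,f$ are evaluated at $w$. Put $\theta_\varepsilon=\theta(-r/\varepsilon)$. By \eqref{e-series} and Lemma~\ref{l-div},
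\begin{equation}\label{e-q}
\phi+r=\sum_kq_k(z,w)(w_k-z_k).
\end{equation}
Differentiating, we find that $q_k=r_k$ and $\pr_{\ol w_j}q_k=r_{k\ol j}$ on the diagonal.

\smallskip
\emph{Step 1: the Berndtsson--Andersson formula.} Let $\delta$ be contraction with $\sum(w_k-z_k)\pr_{w_k}$. Then $D=\delta+\ddbar$ is an antiderivation and $D^2=0$. Put $q=\sum q_kdw_k$. Since $1-\delta q/r=-\phi/r$ has positive real part, we can define the $D$-closed form
\[
\Lambda=\bigl(1-D(q/r)\bigr)^{-\alpha-1}=\sum_{k=0}^m\Lambda_k,\qquad
\Lambda_k=\binom{-\alpha-1}{k}\Bigl(\frac{-r}{\phi}\Bigr)^{\alpha+1+k}\Bigl(\ddbar\frac{q}{-r}\Bigr)^k .
\]
As $\ddbar r\wedge\ddbar r=0$, each $\Lambda_k$ is $(-r)^\alpha\phi^{-\alpha-1-k}$ times a smooth form, and $\ddbar r\wedge\Lambda_k=O(\abs r^{\alpha+1})$ for fixed $z$. Moreover $\Lambda_0=1$ at $w=z$, and
\[
\Lambda_m=(-2\pi i)^m\,\Gamma(s)\phi^{-s}a_0\,d\nu,\qquad
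a_0=\frac{-1}{\pi^m\Gamma(\alpha+1)h}\det\begin{pmatrix}r&r_{\ol j}\\ q_k&\pr_{\ol w_j}q_k\end{pmatrix}.
\]
Let $\beta=\pr\log\abs{w-z}^2$, so that $D\beta=1+\ddbar\beta$. For $w\neq z$ we have $D(\beta\wedge(D\beta)^{-1}\wedge\Lambda)=\Lambda$. Hence the $(m,m-1)$ component $\Xi$ of $\beta\wedge(D\beta)^{-1}\wedge\Lambda$ satisfies $d\Xi=\Lambda_m$. Near $z$,
\[
\Xi=(-1)^{m-1}\beta\wedge(\ddbar\beta)^{m-1}+O(\abs{w-z}^{2-2m}),
\]
and the Bochner--Martinelli form $\beta\wedge(\ddbar\beta)^{m-1}$ has integral $(2\pi i)^m$ over spheres centered at $z$.

Apply Stokes' theorem to $\theta_\varepsilon\chi f\,\Xi$ outside a shrinking ball around $z$. The term containing $\ddbar\theta_\varepsilon$ is bounded by $C\int_{\{r>-\varepsilon\}}\abs f\,d\nu$, which tends to $0$ with $\varepsilon$. We obtain
\begin{equation}\label{e-BA}
f(z)=\int_\Omega\chi f\,a_0\,\Gamma(s)\phi^{-s}\,d\nu+(-2\pi i)^{-m}\int_\Omega f\,\ddbar\chi\wedge\Xi .
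\end{equation}
The last integral is smooth in $z\in V'\cap\ol\Omega$, because $\ddbar\chi$ vanishes near $\ol{V'}$.

\smallskip
\emph{Step 2: correction of the amplitude.} Consider the $(0,1)$ vector fields
\[
L_j=\pr_{\ol w_j}-\frac{r_{\ol j}}{r_{\ol m}}\pr_{\ol w_m}\quad(j<m),\qquad L_m=r\,\pr_{\ol w_m}.
\]
Each $L_jr/r$ is smooth. So the transpose $L_j^t$ with respect to $\nu$ has smooth coefficients, and $L_j\theta_\varepsilon\to0$ boundedly. Inserting $\theta_\varepsilon$ and letting $\varepsilon\to0$, we get
\begin{equation}\label{e-parts}
\int_\Omega\chi f\,L_j^tu\,d\nu=\int_\Omega(L_j\chi)fu\,d\nu,\qquad u\in C^\infty(V\cap\ol\Omega).
\end{equation}

We claim that, for small $V$, the ideal of $C^\infty(V\times V)$ generated by $\phi,L_1\phi,\ldots,L_m\phi$ contains every $w_k-z_k$. It contains $r$, since $L_m\phi=r\,\pr_{\ol w_m}\phi$ and $\pr_{\ol w_m}\phi\neq0$. By \eqref{e-q} it therefore contains
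\[
\sum_kq_k\,(w_k-z_k)\qquad\text{and}\qquad\sum_k(L_jq_k)(w_k-z_k)\quad(j<m).
\]
At $(p,p)$, a vector in the kernel of this $m\times m$ system lies in $T^{1,0}_pS$ and is Levi-orthogonal to $T^{1,0}_pS$, so it is zero. Inverting the matrix proves the claim.

By Lemma~\ref{l-div}, any $a\in C^\infty(V\times V)$ can now be written as
\[
a=b+c_0\phi+\sum_{j=1}^mc_jL_j\phi ,
\]
where $b=a$ on the diagonal and $\pr_wb$ is flat there. Put $a^+=(\sigma-1)c_0-\sum_jL_j^tc_j$. Then \eqref{e-P} gives
\begin{equation}\label{e-key}
aP_\sigma(\phi)=bP_\sigma(\phi)+a^+P_{\sigma-1}(\phi)+\sum_{j=1}^mL_j^t\bigl(c_jP_{\sigma-1}(\phi)\bigr)+c_0e^{-\phi}.
\end{equation}
By \eqref{e-parts}, the last two terms yield smooth functions on $V'\cap\ol\Omega$ when they are integrated against $\chi f\,d\nu$.

Start from \eqref{e-BA}, where $\Gamma(s)\phi^{-s}$ may be replaced by $P_s(\phi)$, and apply \eqref{e-key} repeatedly. We obtain smooth functions $a_j,b_j$, independent of $f$, such that for every $\ell$
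\[
f(z)-\int_\Omega\chi f\Bigl(\sum_{j<\ell}b_jP_{s-j}(\phi)+a_\ell P_{s-\ell}(\phi)\Bigr)d\nu\in C^\infty(V'\cap\ol\Omega).
\]
Let $K_V\in\cK^s(\phi)$ be associated with the $b_j$ by Lemma~\ref{l-class}(a). For any $k$, it differs from the kernel in parentheses by a $C^k$ function when $\ell$ is large. So $f-\int\chi fK_V\,d\nu$ is smooth on $V'\cap\ol\Omega$.

By \eqref{e-lower}, each derivative of $P_\sigma(\phi)$ is bounded by a power of $\abs{z-w}^{-1}$. As $\pr_wb_j$ and $\pr_w\phi$ are flat on the diagonal, every $\pr_w(b_jP_{s-j}(\phi))$ is smooth, and hence so is $\pr_wK_V$. The leading coefficient of $K_V$ is the restriction of $a_0$ to $\diag S$, which is the value in (c).

\smallskip
\emph{Step 3: patching.} Cover $S$ by finitely many sets $V_i'$, and choose $\vartheta_i\in C_c^\infty(V_i')$ with sum $1$ near $S$. Then $K(z,w)=\sum_i\vartheta_i(z)\chi_i(w)K_{V_i}(z,w)$ has all the required properties, because $d\chi_i$ vanishes near the support of $\vartheta_i$.
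\end{proof}

\section{$G$-invariant Bergman kernel asymptotics}\label{s-asym}

The next lemma allows us to do without higher order estimates for $\ddbar$.

\begin{lemma}\label{l-smooth}
Let $E$ be a bounded operator on $L^2(M)$. If $E$ maps $L^2(M)$ into $C^\infty(\ol M)$ and $E^*$ preserves $C^\infty(\ol M)$, then $E$ has a kernel in $C^\infty(\ol M\times\ol M)$.
\end{lemma}

\begin{proof}
By the closed graph theorem, $E$ and $E^*E$ are bounded from $L^2$ to every $W^k$. Let $E=\sum_j\sigma_j(\,\cdot\,|\,v_j)u_j$ be the singular value decomposition. The singular values of the inclusion $W^k\subset L^2$ are $O(j^{-k/2n})$, so $\sigma_j$ decreases faster than any power of $j$. From $u_j=\sigma_j^{-1}Ev_j$ and $v_j=\sigma_j^{-2}E^*Ev_j$ we get $\norm{u_j}_{8k}+\norm{v_j}_{8k}\leq C_k\sigma_j^{-2}$. The interpolation inequality $\norm u_k\leq C\norm u^{7/8}\norm u_{8k}^{1/8}$ now gives, for every $k$,
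\[
\sum_j\sigma_j\norm{u_j}_k\norm{v_j}_k\leq C_k'\sum_j\sigma_j^{1/2}<\infty .
\]
So $\sum_j\sigma_ju_j(z)\ol{v_j(w)}$ converges in $C^\infty(\ol M\times\ol M)$.
\end{proof}

Put $\phi_M(z,w)=\phi(\Pi z,\Pi w)$ and $K_M(z,w)=K(\Pi z,\Pi w)$, and extend these functions to $\ol M\times\ol M$ by $1$ and by $0$ respectively. By Proposition~\ref{p-red}(a), $\phi_M$ is smooth, vanishes on $\Sigma$ and has positive real part elsewhere. Also $K_M\in\cK^s(\phi_M)$, and $\pr_wK_M$ is smooth because $\Pi$ is holomorphic. By Proposition~\ref{p-red}(c),
\begin{equation}\label{e-dphi}
d_z\phi_M=-\pr\rho,\qquad d_w\phi_M=-\ddbar\rho\qquad\text{on }\Sigma .
\end{equation}

\begin{theorem}\label{t-closed}
We have $B_G-K_M\in C^\infty(\ol M\times\ol M)$. Thus there are $a,a',a''\in C^\infty(\ol M\times\ol M)$, with $a'=0$ if $d$ is odd, such that
\[
B_G=a\,\phi_M^{-(n+1-\frac d2)}+a'\log\phi_M+a'' .
\]
\end{theorem}

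\begin{proof}
For $f\in L^2(M)$ and $z\in M$, put $K_Mf(z)=\int_MK_M(z,w)f(w)\,dv(w)$, and let $E=B_G-K_M$. We verify the hypotheses of Lemma~\ref{l-smooth}.

First we show that $Ef\in C^\infty(\ol M)$. Averaging $f$ over $G$ does not change $Ef$. By Lemma~\ref{l-range} there are then two cases. If $f=\ddbar^*v$, then $B_Gf=0$, and
\[
K_Mf(z)=\bigl(\,v\,\big|\,\ol{\pr_wK_M(z,\cdot)}\,\bigr)
\]
is smooth on $\ol M$. If $f$ is invariant and holomorphic, then $Ef=f-K_Mf$. Away from $\widehat X$ both terms are smooth, the first by Lemma~\ref{l-ext}. Near $\widehat X$ we have $f=F\circ\Pi$ with $F\in L^1(\Omega,\nu)$ holomorphic, and Proposition~\ref{p-local}(b) applies.

Each functional $f\mapsto Ef(z)$, $z\in M$, is continuous. By the closed graph theorem $E$ is bounded on $L^2(M)$, and so is $K_M$.

Next, every operator with kernel in $\cK^s(\phi_M)$ preserves $C^\infty(\ol M)$. By \eqref{e-Pclosed}, it is enough to consider $\int_M c(z,w)P_\sigma(\phi_M)\,dv(w)$ with $c$ smooth and supported near $\Sigma$. The field $T=J\operatorname{grad}\rho$ is tangent to $X$, and $T^w\phi_M\neq0$ near $\Sigma$ by \eqref{e-dphi}. We have
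\[
P_\sigma(\phi_M)=-(T^w\phi_M)^{-1}\,T^wP_{\sigma-1}(\phi_M).
\]
So integration by parts lowers $\sigma$ by one and produces no boundary term. Repeating it, we see that the integral is in $C^k(\ol M)$ for every $k$.

This applies to $K_M$. It also applies to $K_M^*$, because $\phi_M(w,z)=\ol{\phi_M(z,w)}$. Since $B_G$ is self-adjoint, $E^*=B_G-K_M^*=E+K_M-K_M^*$. Hence $E^*$ preserves $C^\infty(\ol M)$.
\end{proof}

\begin{theorem}\label{t-exp}
Formulas \eqref{e-exp}--\eqref{e-b0} hold with $\Psi=2i\phi_M$. More generally, they hold with $\Psi=2ie\phi_M$ whenever $e$ is smooth, $e=1$ on $\Sigma$, and $\re(e\phi_M)>0$ outside $\Sigma$.
\end{theorem}

\begin{proof}
Property \eqref{e-pos} is clear, and \eqref{e-dpsi} follows from \eqref{e-dphi}. Theorem~\ref{t-closed}, Lemma~\ref{l-class} and Proposition~\ref{p-local}(c) give \eqref{e-exp}, with
\begin{equation}\label{e-b0a}
b_0(x,x)=\frac{2^s\cJ}{\pi^m\Gamma(\alpha+1)h}\qquad\text{evaluated at }\Pi x .
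\end{equation}
Choose coordinates $\zeta$ on $N$ such that $\Pi_*:\cF_x^\perp\to\mathbb C^m$ is an isometry and $dr=d\re\zeta_m$ at $\Pi x$. Then $4\cJ=\det(r_{j\ol k})_{j,k<m}$. Let $\xi_1,\ldots,\xi_d$ be an orthonormal basis of $\ug_x$. The parallelepiped spanned by all the $\xi_j$ and $J\xi_j$ has volume $\gamma=\det(2\langle\xi_j^{1,0}|\,\xi_k^{1,0}\rangle)$. If we use this basis to define $d\eta$, then $j(\Pi x,0)=V_{\rm eff}(x)\gamma$, and \eqref{e-h} becomes
\[
\Gamma(\alpha+1)h=V_{\rm eff}(x)\,\gamma\,(2\pi)^{d/2}(\det R_x)^{-1/2}.
\]
The $\xi_j^{1,0}$ and the lifts to $H_x^{1,0}$ of $\pr_{\zeta_1},\ldots,\pr_{\zeta_{m-1}}$ form a basis of $T^{1,0}_xX$. Its Gram determinant is $2^{1-n}\gamma$, as one sees by projecting the lifts to $\cF_x^\perp$. By \eqref{e-R} and Proposition~\ref{p-red}(c), the Levi matrix in this basis is block diagonal, with blocks $R_x/4$ and $(r_{j\ol k})_{j,k<m}$. Therefore
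\[
\det\cL_x=2^{n+1-2d}\,\gamma^{-1}\cJ\det R_x .
\]
Substituting the last two formulas in \eqref{e-b0a} gives \eqref{e-b0}.
\end{proof}

\section{The phase function and the proof of Theorem~\ref{t-main}}\label{s-phase}

It remains to choose the factor $e$ so that (ii) holds, and to check (i).

\begin{lemma}\label{l-norm}
There is a smooth $e$ on $\ol\Omega\times\ol\Omega$, equal to $1$ on $\diag S$ and outside a compact set, such that $\phi'=e\phi$ satisfies $\phi'(w,z)=\ol{\phi'(z,w)}$, $\re\phi'>0$ outside $\diag S$, and the following. If $\zeta\in S$, $u\in T_\zeta N$ and $u^{1,0}$ is $\pr\ddbar r$-orthogonal to $T^{1,0}_\zeta S$, then $u^zv^w\phi'(\zeta,\zeta)=0$ for all $v$.
\end{lemma}

\begin{proof}
Let $\kappa=\abs{\pr r}^{-2}$, where the norm is that of the positive form $\pr\ddbar r$. The Hermitian form $A=\pr\ddbar r-\kappa\,\pr r\wedge\ddbar r$ is semi-positive, and on $S$ its kernel is the orthogonal complement of $T^{1,0}S$. Put
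\[
\phi_1=\phi+\tfrac14\bigl(\kappa(z)+\kappa(w)\bigr)\phi^2,\qquad F=\re\phi_1 .
\]
On $\diag S$ we have $u^zv^w\phi_1=-A(u^{1,0},v^{0,1})$ and $dF=-\frac12(dr(z)+dr(w))$.

We work near $\diag S$. In real coordinates on $S$, the function $y\mapsto F(x+y,x-y)$ is even, vanishes at $0$, and has Hessian $4A\geq0$ there. Thus $F\geq-C\abs{z-w}^4$ on $S\times S$. The same bound holds on $\ol\Omega\times\ol\Omega$, since $F$ increases when $z$ or $w$ moves inward. Where $F\leq0$, \eqref{e-lower} gives $c\abs{z-w}^2\leq\re\phi\leq C\abs\phi^2$. So in all cases $F\geq-C'\abs\phi^4$. Take $\phi'=\phi_1+(C'+1)\abs\phi^4$ near $\diag S$, and glue it to $\phi$ by a symmetric cut-off function.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t-main}]
Let $\Psi(z,w)=2i\phi'(\Pi z,\Pi w)$, extended by $2i$. Theorem~\ref{t-exp} gives \eqref{e-exp}--\eqref{e-b0}. The smoothness assertions follow from \eqref{e-exp} and \eqref{e-pos}.

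\smallskip
\emph{Proof of} (ii). By \eqref{e-dpsi} and \eqref{e-adapt}, the linear part of $\Psi(z,w)-\Phi(x,y)$ is $-i\rho(z)-i\rho(w)$. By \eqref{e-adapt} and Proposition~\ref{p-red}(c), Lemma~\ref{l-norm} applies to $u=\Pi_*\pr_\rho$. So the quadratic part contains no product of $\rho(z)$ with a coordinate of $w$. As $\Psi(w,z)=-\ol{\Psi(z,w)}$, the quadratic part has the form $-i\rho(z)f(z)-i\rho(w)\ol{f(w)}$ with $f$ linear. This is \eqref{e-taylor}.

\smallskip
\emph{Proof of} (i). We show that the tangential Cauchy--Riemann equations determine the phase. Work on $X\times X$ near $(p,p)$, and let $\Phi_0$ be the phase of \cite[Theorem 1.5 and \S1.1]{HH}. Let $L$ denote a section of $T^{0,1}X$ acting on $x$, or a section of $T^{1,0}X$ acting on $y$. We use only the following defining properties of $\Phi_0$. It has $\im\Phi_0\geq0$ and is locally constant along orbits in each variable. It vanishes on $\diag\widehat X$, with differential $(-\omega_0,\omega_0)$. Finally, it is the phase of a Szeg\H{o} kernel: with $\psi=-i\Phi_0$ and $\sigma=n-\frac d2$, there is $S_G\in\cK^\sigma(\psi)$ with non-zero leading coefficient such that every $LS_G$ is smooth.

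Write $S_G$ as in \eqref{e-class} and multiply $LS_G$ by $\psi^{\sigma+1}$. We obtain smooth $u_1,u_2$ with
\[
L\psi-u_1\psi=u_2\log\psi\quad(d\text{ even}),\qquad L\psi-u_1\psi=u_2\sqrt\psi\quad(d\text{ odd}).
\]
Restrict to a ray, with parameter $t$, which starts on $\Sigma$ in a direction where $d\psi\neq0$. A smooth function cannot have leading term $t^k\log t$ or $t^{k+1/2}$, so both sides vanish to infinite order at $t=0$. Such directions are dense. Hence $L\Phi_0$ is a multiple of $\Phi_0$ modulo functions flat on $\Sigma$. By construction, $\Phi$ has the same property.

Let $I$ be the ideal of smooth functions vanishing on $\Sigma$. Suppose that $u=\Phi_0-e_k\Phi\in I^k$ for some smooth $e_k$; this is true for $k=2$ with $e_2=1$. Then $Lu\in(\Phi)+I^k$. Regard the term of order $k$ of $u$ as a homogeneous polynomial $u_{(k)}$ on the complexified normal space of $\Sigma$, which has dimension $2n-1$. The derivatives of $u_{(k)}$ in the directions $L$ are multiples of the linear form $d\Phi$.

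These directions span the hyperplane $d\Phi=0$. Indeed, they lie in it and form a space of dimension $2n-2$. They are independent modulo $\mathbb CT\Sigma$, because a pair in $T^{0,1}X\times T^{1,0}X$ tangent to $\Sigma$ consists of two vectors of $\mathbb CH$ of opposite types with the same image under $\Pi_*$, and so is zero. Thus $u_{(k)}$ vanishes on the hyperplane and is divisible by $d\Phi$. We can therefore find $e_{k+1}\in e_k+I^{k-1}$ with $\Phi_0-e_{k+1}\Phi\in I^{k+1}$.

By Borel's lemma, $\Phi_0-e_\infty\Phi$ is flat on $\Sigma$ for some smooth $e_\infty$ equal to $1$ on $\Sigma$. On $X$, the function $\abs{r\circ\Pi}$ is comparable to the squared distance from $\widehat X$, by the Morse coordinates of Section~\ref{s-red}. So \eqref{e-lower} gives $\abs\Phi\geq c\operatorname{dist}(\cdot,\Sigma)^2$, and the flat remainder is a flat multiple of $\Phi$. This proves (i). By Lemma~\ref{l-class}, $\Phi$ can replace $\Phi_0$ in the expansion of $S_G$, with the same leading coefficient.
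\end{proof}

\begin{remark}\label{r-nec}
Condition \eqref{e-adapt} can always be arranged: since $d\omega_0$ is non-degenerate on $H_p$, one can take for $\pr_\rho$ the unit normal plus a suitable vector of $H_p$.

It is also necessary. Suppose that any pair $(\Psi,b)$ satisfies \eqref{e-exp}--\eqref{e-b0} and \eqref{e-taylor} near $(p,p)$. The linear terms give $\omega_0(\pr_\rho)=0$. Hence $u=J\pr_\rho-J\xi$ lies in $T_p\widehat X$ for some $\xi\in\mathfrak g$. Let $v\in H_p$. If a vector field $L$ has type $(0,1)$ or belongs to $\mathfrak g$, then $L^zB_G=0$, and \eqref{e-class} gives $L^z\Psi=O(\abs\Psi)$. As $v^w\Psi(p,p)=0$, it follows that $L^zv^w\Psi(p,p)=0$. By \eqref{e-taylor}, also $\pr_\rho^zv^w\Psi(p,p)=0$. Together these give $u^zv^w\Psi=0$ at $(p,p)$, and symmetrically $v^zu^w\Psi=0$. Differentiating \eqref{e-dpsi} along $\widehat X$, we conclude that
\[
d\omega_0(J\pr_\rho,v)=d\omega_0(u,v)=u^zv^w\Psi-v^zu^w\Psi=0 .
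\]
Replacing $v$ by $Jv$ gives \eqref{e-adapt}.
\end{remark}

\end{document}
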